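\documentclass[a4paper,oneside]{book}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{defi}{Definition}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{rem}{Remark}

\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}\def\cS{{\mathcal S}}\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}\def\cW{{\mathcal W}}
\def\bR{{\mathbb R}}\def\bC{{\mathbb C}}\def\sN{{\mathsf N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Deg}{Deg}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\frontmatter
\begin{titlepage}
\centering
{\Huge\em Fedosov Quantization of Interacting Scalar Fields on Arbitrary Globally Hyperbolic Space-Times\par}
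\vspace{2cm}
{\bf Abstract}
\begin{flushleft}
Collini extended Fedosov's construction of star products to the $\phi^4$-theory with compactly supported coupling on a four-dimensional, ultra-static, spatially compact space-time. We construct a Fedosov quantization of the scalar field for every smooth potential on every globally hyperbolic space-time of dimension $d\ge2$. No cut-off and no global existence theorem is needed, and $\hbar$ is the only formal parameter. The quantum algebras are locally covariant, they satisfy Einstein causality for all their elements, and they have the time-slice property whenever the classical theory has it. The analytic input is a proof that renormalized perturbation theory converges in the quadratic part of the interaction. We also show that, for a non-linear theory in $d\ge3$, no star product of Wick type makes all classical observables with space-like separated supports commute.
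\end{flushleft}
\vfill
{}
\end{titlepage}
\tableofcontents
\mainmatter

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

To quantize a classical theory by deformation is to keep its observables and to change their product, order by order in $\hbar$, so that the commutator reproduces the Poisson bracket. Consider a scalar field obeying
\begin{equation}\label{eom}
(-\Box+m^2)\phi+V'(x,\phi)=0
\end{equation}
on a globally hyperbolic space-time $M$. Its observables are functions on the set $S$ of smooth solutions, and the bracket is that of Peierls. Causal perturbation theory \cite{BF00,DF01,HW01,HW02,HW05} does not deform this algebra, since it expands in $V$ as well as in $\hbar$.

Collini \cite{Col16}, developing a proposal of Hollands, showed that Fedosov's method \cite{Fed94} does produce such a deformation. He assumes that $M$ is four-dimensional and ultra-static with compact Cauchy surfaces, and that $V=\frac1{4!}\lambda\phi^4$ with $\lambda$ of compact support. He identifies the interacting fields of perturbation theory with flat sections, up to a gauge transformation, and obtains Einstein causality for these sections. General space-times and potentials are left there as an open problem.

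Later work approached the question from other sides. Taslimi Tehrani and Zahn \cite{TZ20} constructed the flat connection for Yang--Mills theory at an algebraic level, keeping compact Cauchy surfaces and the cut-off. Hawkins and Rejzner \cite{HR20} found an interacting star product which is non-perturbative in the coupling, for regular interactions and observables. For local interactions the inverse quantum M\o ller map on which that product rests is not defined on a large enough domain \cite{DHP17}. Hawkins, Rejzner and Visser \cite{HRV} showed that pointwise wave-front set conditions on non-polynomial functionals do not even give a Poisson algebra, and repaired this for the free field.

Three difficulties stand in the way of the general case.
\begin{enumerate}
\item Solutions of eq.~\eqref{eom} may blow up. Then Cauchy data do not give a chart of $S$. Without a cut-off there is also no region in which the field is free.
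\item The part of the interaction which is quadratic in the fluctuation around a background $\phi$ does not raise Fedosov's total degree. It must be treated exactly, with microlocal control of the dependence on $\phi$.
\item Fedosov's construction depends on choices and is not functorial. Quantizing each region of space-time separately therefore does not give a net of algebras.
\end{enumerate}
We resolve them for every globally hyperbolic $M$ of dimension $d\ge2$ and every smooth real $V$. No sign, growth, support or renormalizability condition is imposed.
\begin{enumerate}
\item We work on the space of all configurations and differentiate only along solutions of the linearized equation. The fibre is the Wick algebra of one fixed free field, and the connection is a commutator with the interacting field. No non-linear equation has to be solved. This gives a star product on an algebra containing all local functionals, and the product restricts to $S$ (thm.~\ref{fed1} and thm.~\ref{fed2}).
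\item We prove that the sum over mass insertions in renormalized perturbation theory converges, for every size of the mass term (thm.~\ref{conv} and thm.~\ref{fields}). The identities we need are then inherited from formal perturbation theory. In \cite{Col16,DHP17} the corresponding role is played by perturbative agreement \cite{HW05}, which is a condition imposed on the renormalization of different free theories. We need a prescription for one free theory only.
\item We show that the algebras of flat sections form a locally covariant theory in the sense of \cite{BFV03}, which deforms the classical theory region by region. Einstein causality holds for all their elements, and the time-slice property holds whenever it holds classically. This is our main result, thm.~\ref{main}.
\end{enumerate}
The maps between the algebras of different regions carry quantum corrections. One might hope to remove them, so that classical observables with space-like separated supports commute. Thm.~\ref{nogo} shows that, for products of Wick type in $d\ge3$, this is impossible as soon as $V'''$ is not identically zero along some solution.

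\medskip\noindent
{\bf Chapter~\ref{ch1}} introduces the classical observables and the formal Wick algebra.

\noindent
{\bf Chapter~\ref{ch2}} recalls the time-ordered products of Hollands and Wald and proves the convergence theorem. Its technical lemmas are proved in the two appendices.

\noindent
{\bf Chapter~\ref{ch3}} constructs the Fedosov connection and the star product.

\noindent
{\bf Chapter~\ref{ch4}} treats locality and its limits.

\chapter{Classical observables and the formal Wick algebra}\label{ch1}

\section{Conventions}

A space-time is an oriented, time-oriented, globally hyperbolic Lorentzian manifold of dimension $d\ge2$. We fix a Cauchy temporal function $x^0:M\to\bR$ \cite{BS05}. A \emph{half-space} is a set $\{x^0>c\}$. A \emph{step function} is a smooth function $\chi$ of $x^0$ which is supported in a half-space and equals $1$ on a half-space $M_\chi$. The letter $\zeta$ always denotes a compactly supported cut-off. If $L$ is compact, then $J^-(L)$ meets each half-space in a relatively compact set.

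Fix $m\ge0$ and put $P=-\Box+m^2$ and $\cE=C^\infty(M,\bR)$. For a smooth function $v$ let $E^{R/A}_v$ be the retarded and advanced propagators of $P_v=P+v$, and let $E_v=E^A_v-E^R_v$. We omit the subscript for $v=0$. A \emph{potential} is any $V\in C^\infty(M\times\bR,\bR)$, and primes denote derivatives in the second variable. The subscript $\phi$ stands for $v_\phi=V''(\cdot,\phi)$.

Let $C^\pm\subset T^*M$ be the two closed causal cones. We fix a Hadamard $2$-point function $\omega$ for $P$ \cite{FNW81,Rad96}. Thus $\omega$ is a bi-solution, $\overline\omega=\omega^T$, $\omega-\omega^T=iE$, and
\[
\WF(\omega)=\cC:=\{(x,k;x',-k'):(x,k)\sim(x',k'),\ k\in C^+\setminus0\},
\]
where $\sim$ means that the two covectors lie on one null bicharacteristic. For $v$ supported in a half-space we put
\begin{equation}\label{moller}
r_v=1-E^R_vv,\qquad \omega_v=r_v\,\omega\,r_v^T,\qquad H_v=\omega_v-iE^A_v .
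\end{equation}
The M\o ller map $r_v$ sends $\ker P$ onto $\ker P_v$, has inverse $1+E^Rv$, and satisfies $r_vEr_v^T=E_v$. The Feynman propagator $H_v$ is symmetric, and it equals $\omega_v(x,y)$ for $x\notin J^-(y)$.

For a bounded set $\cT$ of distributions, $\WF(\cT)$ denotes the smallest closed cone outside which the localized Fourier transforms decay rapidly, uniformly on $\cT$. H\"ormander's rules for products, pull-backs and proper push-forwards \cite[sec.~8.2]{Hor} hold for bounded sets \cite{BDH16}. We refer to them as the wave-front set calculus.

Smooth maps are those which send smooth curves to smooth curves. In particular, bounded multilinear maps are smooth \cite{KM97}. We say that $a_j\to a$ if $\lambda_j(a_j-a)$ is bounded for some $\lambda_j\to\infty$, and \emph{closed} refers to this notion of convergence. Bounded linear maps preserve it.

\section{$\mu$-smoothness}

Let $\cE_\pm$ be the space of complex distributions with wave-front set in $C^\pm$. A subset $\cT$ is bounded if it is bounded in $\cD'$ and $\WF(\cT)\subset C^\pm$. These spaces are complete \cite{DB14}. Let $Z\subset\cE$ and $Z_\pm\subset\cE_\pm$ be the kernels of $P$.

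\begin{defi}
A bounded multilinear map, with arguments in copies of $\cE$ and $Z$ and values in $\cE$, $Z$ or $\bC$, is \emph{polarized} if it has two bounded extensions: one with every $\cE,Z$ replaced by $\cE_+,Z_+$, and one with every $\cE,Z$ replaced by $\cE_-,Z_-$. A set of such maps is bounded if the maps and their extensions are uniformly bounded on bounded sets.

A family $a(\phi)$ of polarized maps, depending on one or several functions $\phi\in\cE$, is \emph{$\mu$-smooth} if every derivative $a^{(n)}$, $n\ge0$, is a smooth function of $\phi$ with values in the maps which are polarized jointly in the $n$ directions and the arguments of $a$. We allow $a(\phi)$ to have no arguments.
\end{defi}

This condition is a relative of equicausality \cite{HRV}. A quantity is \emph{supported} in $L\subset M$ if it depends only on the restrictions of its variables to $L$. A form is \emph{regular} if it is a finite sum of products of functionals $\langle g,\cdot\rangle$ with $g\in C_0^\infty(M)$.

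Mollifying in charts gives properly supported smoothing operators $J_\epsilon$ such that $(J_\epsilon-1)/\epsilon$ is a bounded family of pseudo-differential operators of order one. So $J_\epsilon-1=O(\epsilon)$ uniformly on bounded subsets of $\cE$ and $\cE_\pm$. For a step function $\rho$, the map $\pi_v=-E_v[P,\rho]$ is a projection onto $\ker P_v$, and it is polarized by the next lemma. Using $J_\epsilon$ on $\cE_\pm$ and $\pi J_\epsilon$ on $Z_\pm$, we see that the two extensions of a polarized map are unique.

\begin{lemma}\label{basic}
\begin{enumerate}[label=(\alph*)]
\item Multiplication and differential operators are polarized. Compositions of $\mu$-smooth maps are $\mu$-smooth, and so is $\phi\mapsto f(\cdot,\phi,\dots,\nabla^k\phi)$ for every smooth $f$.
\item For a step function $\chi$, the families $v\mapsto E^R_v\chi$ and $v\mapsto E_v^A(1-\chi)$ are $\mu$-smooth.
\item A polarized form on $\cE$ supported in a compact set $L$ lies in the closure of the regular forms built from test functions in any given compact neighbourhood of $L$. Regular forms are also dense among the polarized forms on $Z$.
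\end{enumerate}
\end{lemma}
\begin{proof}
The cones $C^\pm$ are convex and contain no line. Hence (a) follows from the wave-front set calculus and the chain rule. Part (b) is proved in appendix~\ref{appA}. For (c), the forms $a(J_\epsilon\cdot,\dots,J_\epsilon\cdot)$ converge to $a$. They have smooth kernels supported near $L\times\dots\times L$, which are limits of finite sums of products. For forms on $Z$, compose with $\pi$ first.
\end{proof}

A smooth map $X:\cE\to\cE$ is a \emph{tangential vector field} if $P_\phi X(\phi)=0$ for all $\phi$. These are the vector fields which annihilate the map $\phi\mapsto P\phi+V'(\phi)$, so they are closed under the Lie bracket.

\begin{defi}\label{obs}
$\cF(M)$ is the algebra of compactly supported $\mu$-smooth functions $F:\cE\to\bC$. The ideal $\cI(M)$ consists of those $F$ which vanish on $S$ together with all their iterated derivatives along tangential vector fields. The algebra of on-shell observables is $\cF_S(M)=\cF(M)/\cI(M)$.
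\end{defi}

\begin{rem}
By lemma~\ref{basic}, $\cF(M)$ contains every local functional $\int f(x,\phi,\dots,\nabla^k\phi)\,dx$ with $f$ smooth and compactly supported in $x$. It also contains all smooth functions of finitely many such functionals. Suppose that, as in \cite{Col16}, every solution of the linearized equation is the velocity of a curve in $S$. Then $F|_S=0$ implies $XF|_S=0$ for tangential $X$, so $\cF_S(M)$ is just the algebra of restrictions to $S$.
\end{rem}

\section{The formal Wick algebra}

\begin{lemma}\label{contr}
Let $a,b$ be polarized forms, each with at least $k$ arguments in $Z$. The contraction $\langle a,\omega^{\otimes k}b\rangle$ of these arguments extends from regular forms to a bounded bilinear operation, with values in the polarized forms of the remaining arguments.
\end{lemma}
\begin{proof}
By the form of $\WF(\omega)$, the map $p\mapsto\omega(\cdot,p)$ is smooth from $M$ to $Z_+$, and $p\mapsto\omega(p,\cdot)$ is smooth from $M$ to $Z_-$. Let $X,Y$ denote the remaining arguments. If they lie in the $+$ spaces, then
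\[
(p_1,\dots,p_k)\mapsto a\big(X,\omega(\cdot,p_1),\dots,\omega(\cdot,p_k)\big)
\]
is a smooth function on $M^k$. By the kernel theorem, $b(Y,\pi\cdot,\dots,\pi\cdot)$ is a compactly supported distribution on $M^k$. Their pairing is bounded in $(a,b,X,Y)$. If $X,Y$ lie in the $-$ spaces, we exchange the roles of $a$ and $b$. For smooth $X,Y$ the two results agree, since they agree when $a(X,\cdot)$ and $b(Y,\cdot)$ are regular and regular forms are dense.
\end{proof}

\begin{defi}
The \emph{formal Wick algebra} $\cW=\cW(M)$ consists of the formal series $a=\sum_{k,l\ge0}\hbar^ka_{kl}(z)$, where $a_{kl}$ is a polarized symmetric $l$-linear form on $Z$, viewed as a polynomial in $z$. Its product is
\[
a\bullet b=\sum_k\frac{\hbar^k}{k!}\langle\partial_z^ka,\omega^{\otimes k}\partial_z^kb\rangle ,
\]
its involution $\dagger$ is complex conjugation, and its total degree is $\Deg(\hbar^ka_{kl})=2k+l$. We put $\tau a=a|_{z=0}$, and we write $\cW_n$ for the quotient by the elements of degree $>n$. A \emph{section} is a map $a:\cE\to\cW$ each of whose components $a_{kl}$ is $\mu$-smooth and compactly supported in $(\phi,z)$.
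\end{defi}

The product is associative by density, and it respects $\Deg$. By lemma~\ref{contr} and the Leibniz rule, the sections form an algebra. Bounded forms on the Fr\'echet space $Z$ are continuous, so every element of $\cW_n$ has compact support.

For a smooth symmetric bi-solution $q$, the map $\alpha_q=\exp(\frac\hbar2\langle q,\partial_z^2\rangle)$ intertwines the products defined by $\omega$ and $\omega+q$. Let $M_1\subset M_2$ be open and causally convex, with $2$-point functions $\omega_1,\omega_2$. As in \cite{HW01}, we obtain a bounded, degree preserving $*$-homomorphism
\begin{equation}\label{incl}
\iota_0:\cW(M_1)\to\cW(M_2),\qquad (\iota_0a)(z)=(\alpha_{\omega_2-\omega_1}a)(z|_{M_1}).
\end{equation}

\chapter{Perturbation theory with a summed quadratic interaction}\label{ch2}

\section{Time-ordered products and interacting fields}

A \emph{local series} is an expression $A=\sum_{k\ge0}\frac1{k!}\int A_k\varphi^k$ in a symbol $\varphi$, with smooth coefficients $A_k$. In this chapter the coefficients have a common compact support. We put $h\partial_\varphi A=\sum_k\frac1{k!}\int hA_{k+1}\varphi^k$.

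Let $\Delta_n\subset M^n$ be the total diagonal and $\nu=d(n-1)$ its codimension. In a chart we use the coordinates $x_1$ and $y=(x_2-x_1,\dots,x_n-x_1)$. The conormal space of $\Delta_n$ is $N_n=\{\sum_ik_i=0\}$.

We use the following result of Hollands and Wald \cite{HW02}, \cite[secs.~2 and 6.1]{HW05}, which builds on \cite{BF00}. On all space-times of dimension $d$ there are time-ordered products for $P$,
\[
T\Big(\bigotimes_{i=1}^n\int f_i\varphi^{k_i}\Big)(z)=\sum_{\mathbf j\le\mathbf k}\binom{\mathbf k}{\mathbf j}\hbar^{|\mathbf j|/2}\Big\langle t_{\mathbf j},\bigotimes_if_iz^{k_i-j_i}\Big\rangle,\qquad t_{\mathbf j}\in\cD'(M^n),
\]
with the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $T$ is symmetric, $t_\emptyset=1$, $t_{(0,\mathbf j)}=1\otimes t_{\mathbf j}$, and $t_{\mathbf j}=0$ for odd $|\mathbf j|$.\footnote{In the inductive construction the odd coefficients vanish off $\Delta_n$, and one extends them by zero.}
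\item\label{T2} \emph{Causal factorization:} $T(X\otimes Y)=T(X)\bullet T(Y)$ if no factor of $X$ is supported in the causal past of a factor of $Y$.
\item\label{T3} \emph{Unitarity:} $\cS(U)=T(e_\otimes^{-iU/\hbar})$ is unitary for real $U$.
\item\label{T4} \emph{Microlocal spectrum condition:} in particular, $\WF(t_{\mathbf j})$ is contained in $N_n$ over $\Delta_n$.
\item\label{T5} \emph{Scaling degree:} $s^{a-\nu}\langle t_{\mathbf j},f(x_1,y/s)\rangle\to0$ as $s\to0$, for all test functions $f$ and all $a>(d-2)|\mathbf j|/2$.
\item\label{T6} \emph{Field equation} (T11a in \cite{HW05}): $t_{(1,\mathbf j)}(p,x_1,\dots,x_n)=\sum_ij_iH(p,x_i)\,t_{\mathbf j-e_i}(x_1,\dots,x_n)$.
\item\label{T7} \emph{Local covariance:} the maps \eqref{incl} intertwine the time-ordered products.
\end{enumerate}
We fix one such prescription. As formal series in $U$, the interacting fields and the scattering automorphism are
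\[
R_U(A)=i\hbar\,\cS(U)^{-1}\bullet\partial_A\cS(U),\qquad \gamma_U(a)=\cS(U)^{-1}\bullet a\bullet\cS(U).
\]
Here $\partial_A$ is the derivative with respect to $U$ in the direction $A$. We write $\varphi_U(f)=R_U(\int f\varphi)$. By definition,
\begin{equation}\label{dgamma}
\partial_B\gamma_U(a)=\tfrac i\hbar[R_U(B),\gamma_U(a)].
\end{equation}
As usual, \ref{T2} implies $\cS(U+A+B)=\cS(U+A)\bullet\cS(U)^{-1}\bullet\cS(U+B)$ when $\supp A$ misses $J^-(\supp B)$. It follows that
\begin{align}
R_{U+B}(A)&=R_U(A)&&\text{if }\supp B\cap J^-(\supp A)=\emptyset,\label{ret}\\
R_{U+B}(A)&=\gamma_{U+B}\gamma_U^{-1}R_U(A),\quad \partial_BR_U(A)=\tfrac i\hbar[R_U(B),R_U(A)]&&\text{if }\supp B\cap J^+(\supp A)=\emptyset.\label{adv}
\end{align}
In particular, $R_U(A)$ and $R_U(B)$ commute when their supports are space-like separated.

Let $h\in C_0^\infty(M)$. Since $HPh=-ih$ and $\langle Ph,z\rangle=0$, property \ref{T6} gives $\partial_B\cS(U)=0$ for $B=h\partial_\varphi U+\int(Ph)\varphi$. Differentiating this identity in the direction $A$, we find
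\begin{equation}\label{sd}
R_U(B)=0,\qquad \partial_BR_U(A)=-R_U(h\partial_\varphi A)\qquad\text{for }B=h\partial_\varphi U+\textstyle\int(Ph)\varphi .
\end{equation}

\section{Tame series}

We use the sets $W_n\subset T^*M^n\setminus0$ of \cite{Col16}. A non-zero covector $(k_1,\dots,k_n)$ belongs to $W_n$ if, for each $j$ and each sign,
\[
k_i\in C^\pm\text{ for all }i\ne j\quad\Longrightarrow\quad k_j\in C^\mp\setminus0 .
\]
The set $W_n$ contains the conormal bundle of $\Delta_n$, and it misses $(C^+)^n$ and $(C^-)^n$. In a chart we put
\[
t^{x,s}(\xi)=t(x+s\xi_1,\dots,x+s\xi_n),\qquad \xi\in(\bR^d)^n .
\]

\begin{defi}\label{tame}
Let $\cT$ be a set of distributions on $M^n$, or on $M^n\setminus\Delta_n$. It \emph{scales with degree $a$} if the following holds in a chart around each $x_0\in M$. Let $\Lambda$ be a closed conic neighbourhood of $N_n$, and let $\Omega$ be open and relatively compact in $(\bR^d)^n$, or in the complement of its diagonal, respectively. Then there is $\epsilon>0$ such that, for every $\alpha$, the set
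\[
\{s^a\partial_x^\alpha t^{x,s}:t\in\cT,\ |x-x_0|<\epsilon,\ 0<s<\epsilon\}
\]
is bounded in $\cD'(\Omega)$ and has wave-front set in $\Omega\times\Lambda$. We call $\cT$ \emph{tame of degree $a$} if, in addition, it is bounded and $\WF(\cT)\subset W_n$.

Let $t=\sum_jt_j(v)$ be a formal series of homogeneous polynomials in $v\in C_0^\infty(M,\bC)$. It is \emph{tame} if $\{t_j(v):j\ge0,\ v\in\mathfrak B\}$ is tame for every bounded set $\mathfrak B$. It is \emph{termwise tame} if this holds for each $j$ separately.
\end{defi}

This is a version of the microlocal scaling degree of \cite{BF00}. It is independent of the chart. Indeed, a change of chart acts on $\xi$ by diffeomorphisms which are smooth in $(x,s)$ up to $s=0$, where they are linear and preserve $N_n$. Multiplication by a bounded set of smooth functions preserves tameness and degree.

Since $\mathfrak B$ may be replaced by any multiple, a tame series converges for all $v$. Estimates for products of sets carry over to products of series, because
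\[
\sum_{j'+j''=j}t'_{j'}(v)\,t''_{j''}(v)=2^{-j}\sum_{j'+j''=j}t'_{j'}(2v)\,t''_{j''}(2v).
\]
From now on we fix an irrational number $\kappa$ with $d-2<\kappa<d$. The next two lemmas are proved in appendices~\ref{appA} and~\ref{appB}.

\begin{lemma}\label{prop}
The Taylor series of $\omega_v$ and $H_v$ are tame of degree $\kappa$. For $\omega_v$ the wave-front set lies in $\cC$, and in def.~\ref{tame} one may replace $N_2$ by $\{(k,-k):k\in C^+_{x_0}\}$.
\end{lemma}

\begin{lemma}\label{ext}
Let $n\ge2$ and $a\notin\mathbb Z$. The elements of a set on $M^n\setminus\Delta_n$ which is tame of degree $a$ have extensions to $M^n$ which form a tame set of degree $a$. If $a<\nu$, a distribution has at most one extension which scales with degree $a$.
\end{lemma}

For a proper non-empty $I\subset\{1,\dots,n\}$ let $\cU_I$ be the open set on which $x_i\notin J^-(x_j)$ for all $i\in I$, $j\notin I$. These sets cover $M^n\setminus\Delta_n$.

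\begin{lemma}\label{products}
Let $t',t''$ be tame series.
\begin{enumerate}[label=(\alph*)]
\item If they share at most one variable, then $t't''$ is defined and tame, and the degrees add.
\item Suppose a series on $M^n\setminus\Delta_n$ is given on every $\cU_I$ by an expression $t'(x_I)\,t''(x_{I^c})\prod\omega_v(x_i,x_j)$, with $i\in I$ and $j\notin I$ in each factor, whose degrees add up to $a$. Then it is tame of degree $a$.
\end{enumerate}
Both statements also hold termwise.
\end{lemma}
\begin{proof}
Let $k$ be a sum of covectors from the wave-front sets of the factors, where we allow some but not all of them to be zero. Assume $k_i\in C^+$ for $i\ne j$. We claim that $k_j\in C^-\setminus0$. The opposite sign is symmetric, so the claim gives both H\"ormander's criterion and the inclusion in $W_n$.

Suppose first that $k=k'+k''$, that the variable $l$ is shared, and that $j$ is a variable of $t'$. Then $k''=0$ or $k''_l\in C^-\setminus0$. If $j=l$, the same holds for $k'$ and we are done. If $j\neq l$, then $k'_l=k_l-k_l''\in C^+$ and $k'\ne0$, so $k_j=k'_j\in C^-\setminus0$.

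Suppose next that $k=k'+k''+p$ as in (b). This includes the case of no shared variable, with $p=0$. Here $p_i\in C^+$ on $I$ and $p_i\in C^-$ on $I^c$, and $p$ vanishes if it vanishes on $I^c$. For $i\in I^c\setminus\{j\}$ we have $k''_i=k_i-p_i\in C^+$. If $k''\ne0$, then $j\in I^c$ and $k_j=k''_j+p_j\in C^-\setminus0$. If $k''=0$, then $p_i=0$ on $I^c\setminus\{j\}$. In that case either $j\in I^c$ and $k_j=p_j\in C^-\setminus 0$, or else $p=0$ and $k=k'$. This proves the claim.

For the rescaled distributions we apply the calculus to the limiting cones. In (a) these are subspaces of $N_n$ which intersect trivially. In (b), summing the entries indexed by $I$ in a relation $k'+k''+p=0$ gives $\sum_{i\in I}p_i=0$, so all summands vanish. In both cases the criterion persists for small conic neighbourhoods, whose sum lies in a small neighbourhood of $N_n$. The $x$-derivatives are distributed by the Leibniz rule.

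Finally, in (b), every non-diagonal $\xi$ lies in some $\cU_I$ for the constant metric $g_{x_0}$. By strong causality, $(x+s\xi_i')_i\in\cU_I$ for $\xi'$ near $\xi$, $x$ near $x_0$ and $s$ small. Finitely many such neighbourhoods cover $\Omega$.
\end{proof}

\section{Convergence of the amplitudes}

Graphs have vertices $1,\dots,n$ and may have loops and multiple edges. We write $|\Gamma|$ for the number of edges. A \emph{bridge} is an edge which lies on no cycle. A graph is \emph{irreducible} if it is connected and has no bridge. The graph $\Gamma\setminus e$ is obtained by deleting the edge $e$, and $\Gamma_e$ by inserting a new vertex in $e$. A symmetric kernel evaluated at the endpoints of $e$ is written with argument $e$.

We consider systems of formal series $t_\Gamma$ in $v$, with values in $\cD'(M^n)$, such that:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $t_\Gamma$ is equivariant under relabelling, equals $1$ for a point, and is multiplicative on disjoint unions.
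\item\label{G2} $t_\Gamma=H_v(e)\,t_{\Gamma\setminus e}$ if $e$ is a bridge.
\item\label{G3} On $\cU_I$ we have $t_\Gamma=t_{\Gamma\setminus C}\prod_{e\in C}H_v(e)$, where $C$ is the set of edges between $I$ and $I^c$.
\end{enumerate}
In \ref{G3} each $H_v(e)$ equals $\omega_v(x_i,x_j)$ with $i\in I$, so lemma~\ref{products} applies.

\begin{lemma}\label{graphs}
There are distributions $t_\Gamma[0]$, tame of degree $\kappa|\Gamma|$ and satisfying \ref{G1}--\ref{G3} at $v=0$, such that $t_{\mathbf j}=\sum t_\Gamma[0]$. The sum runs over all pairings of half-edges, with $j_i$ half-edges at the vertex $i$.
\end{lemma}
\begin{proof}
For $n=1$ we divide the smooth function $t_j$ equally among the pairings. Let $n\ge2$, and assume the statement for fewer vertices. For reducible $\Gamma$ we take the product of the amplitudes of its irreducible pieces and of $H$ over its bridges. For irreducible $\Gamma$, the expressions \ref{G3} agree on overlaps by the inductive hypothesis. We extend the resulting distribution by lemma~\ref{ext} and average over relabellings. All these amplitudes are tame by lemma~\ref{products}, and they satisfy \ref{G1}--\ref{G3}.

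By \ref{T2}, the difference $c=t_{\mathbf j}-\sum t_\Gamma[0]$ is supported on $\Delta_n$. If some $j_i\le1$, it vanishes by \ref{T1} and \ref{T6}. Otherwise we write $c=\sum_\beta c_\beta(x_1)\partial^\beta\delta(y)$. The $c_\beta$ are smooth by \ref{T4}, and $|\beta|\le\kappa|\mathbf j|/2-\nu$ by \ref{T5}. So $c$ is tame of degree $\kappa|\mathbf j|/2$. Any pairing containing a cycle through all vertices is irreducible, and such pairings exist. We divide $c$ equally among the irreducible pairings, which does not affect \ref{G1}--\ref{G3}.
\end{proof}

Let $\sN$ be the Euler operator, which multiplies the term of order $j$ in $v$ by $j$. We have $\sN r_v=-E_v^Rvr_v$ and $\sN E^A_v=-E^A_vvE^A_v$. Inserting $E^A_v=i(H_v-\omega_v)$ and $E^R_v=i(H_v-\omega_v^T)$ gives
\begin{equation}\label{NH}
\sN H_v=-iH_vvH_v+w_v,\qquad w_v(x,x')=i\int\omega_v(p,x)\,\omega_v(p,x')\,v(p)\,dp .
\end{equation}
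The two covectors at $p$ cannot cancel. Hence the terms of $w_v$ form a bounded set in $C^\infty(M^2)$ for bounded $v$. Starting from $t_\Gamma[0]$, we define the series $t_\Gamma$ recursively by
\begin{equation}\label{rec}
\sN t_\Gamma=\sum_{e\in\Gamma}\Big(-i\,t_{\Gamma_e}(v)+w_v(e)\,t_{\Gamma\setminus e}\Big).
\end{equation}
Here $t_{\Gamma_e}(v)$ means that the new vertex is integrated against $v$. This operation is controlled by the following lemma, proved in appendix~\ref{appB}.

\begin{lemma}\label{insert}
Suppose that $t_{\Gamma_e}$ and $t_{\Gamma\setminus e}$ are tame of degrees $\kappa(|\Gamma|+1)$ and $\kappa(|\Gamma|-1)$, and that they satisfy \ref{G1} and \ref{G3}. Then $t_{\Gamma_e}(v)$ is tame of degree $\kappa|\Gamma|$. If the hypotheses hold termwise up to order $j$, the conclusion holds termwise up to order $j+1$.
\end{lemma}

\begin{theo}\label{conv}
For every graph $\Gamma$ the series $t_\Gamma$ is tame of degree $\kappa|\Gamma|$. In particular, it converges for all $v$.
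\end{theo}
\begin{proof}
\emph{Step 1: the series are termwise tame and satisfy \ref{G1}--\ref{G3}.} Assume this up to order $j$. Both terms on the right of eq.~\eqref{rec} contain an explicit $v$. So the terms of order $j+1$ are tame by lemma~\ref{insert}, and we may use \ref{G1}--\ref{G3} on the right when we check them at order $j+1$.

Property \ref{G1} follows from the Leibniz rule. If $e$ is a bridge, then both new edges of $\Gamma_e$ are bridges. The term of eq.~\eqref{rec} belonging to $e$ is therefore $(\sN H_v)(e)\,t_{\Gamma\setminus e}$, by eq.~\eqref{NH}. In all other terms $e$ remains a bridge, and they add up to $H_v(e)\,\sN t_{\Gamma\setminus e}$. This gives \ref{G2}.

For \ref{G3} we work near a point of $\cU_I$. We split the explicit factor $v$ as $v_++v_-$, with $v_+$ supported away from the past of the $x_{I^c}$, and $v_-$ away from the future of the $x_I$. We apply \ref{G3} to $\Gamma_e$, adding the new vertex to $I$ in the first case and to $I^c$ in the second. If $e\in C$, one new edge is cut and the other becomes a bridge. The term of $e$ then replaces the factor $H_v(e)$ by $\sN H_v(e)$. If $e\notin C$, either no new edge is cut or both are. In both cases $t_{\Gamma_e}=t_{(\Gamma\setminus C)_e}\prod_CH_v$, where in the latter we also apply \ref{G3} to $(\Gamma\setminus C)_e$. These terms add up to $(\sN t_{\Gamma\setminus C})\prod_CH_v$. This gives \ref{G3}.

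\emph{Step 2: the bounds are uniform in the order.} We use induction on the first Betti number $\ell$ of $\Gamma$. By \ref{G1}, \ref{G2} and lemma~\ref{products}, it suffices to treat irreducible graphs with $\ell\ge1$. Put
\[
\operatorname{div}\Gamma=\kappa|\Gamma|-d(n-1).
\]
Suppose $\operatorname{div}\Gamma<0$, so that $n\ge2$. In \ref{G3} the set $C$ is non-empty and consists of edges on cycles. So $\Gamma\setminus C$ has smaller $\ell$, and $t_\Gamma$ is tame off $\Delta_n$ by lemma~\ref{products}. By lemma~\ref{ext}, the restrictions of its terms have extensions forming a tame set. By step 1 and the uniqueness statement of that lemma, these extensions are the terms themselves. Hence $t_\Gamma$ is tame.

In general, $\Gamma_e$ is irreducible with the same $\ell$, and $\operatorname{div}\Gamma_e=\operatorname{div}\Gamma-(d-\kappa)$. The graph $\Gamma\setminus e$ has smaller $\ell$. We may therefore assume, by a second induction, that all amplitudes on the right of eq.~\eqref{rec} are tame. Then $\sN t_\Gamma$ is tame by lemma~\ref{insert}, and so is $t_\Gamma$.
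\end{proof}

\section{Convergence of the interacting fields}

An \emph{interaction} is a local series with real coefficients and $U_0=U_1=0$. We write $v=U_2$ and $Q_v=\frac12\int v\varphi^2$.

\begin{theo}\label{fields}
Let $U$ be an interaction and $A$ a local series, both compactly supported. In each total degree, the series $R_U(A)$ and $\gamma_U^{\pm1}$ are polynomials in finitely many $U_k$ with $k\ge3$, and they converge for all $v$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $R_U(A)$ belongs to $\cW$ and is supported in $\supp U\cup\supp A$. It is self-adjoint for real $A$. We have $\varphi_U(f)=\langle f,r_vz\rangle$ up to terms of degree $\ge2$.
\item $\gamma_U$ is a $*$-automorphism of $\cW$. The maps $\gamma_U^{\pm1}$ are bounded and do not lower the degree.
\item For each cut-off $\zeta$, the components of $R_{\zeta U}(\zeta A)$ are $\mu$-smooth in the coefficients of $U$ and $A$. If the coefficients of $U$ are smooth functions of $(x,\phi(x))$, then $\gamma_{\zeta U}^{\pm1}$ maps sections to sections.
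\item Eqs.~\eqref{dgamma}--\eqref{sd} hold, and $\iota_0$ intertwines the fields $R_U(A)$.
\end{enumerate}
\end{theo}
In (d), the derivative along a direction with a linear term is understood as the sum of the corresponding formal derivative.
\begin{proof}
Put $T_v(X)=\cS(Q_v)^{-1}\bullet T(e_\otimes^{-iQ_v/\hbar}\otimes X)$. Its derivative with respect to $v$ in the direction $h$ is
\begin{equation}\label{dT}
\partial_hT_v(X)=-\tfrac i\hbar\big(T_v(Q_h\otimes X)-T_v(Q_h)\bullet T_v(X)\big).
\end{equation}
We claim that
\begin{equation}\label{Tv}
T_v\Big(\bigotimes_i\int f_i\varphi^{k_i}\Big)(z)=\sum_\Gamma\hbar^{|\Gamma|}\Big\langle t_\Gamma,\bigotimes_if_i\,(r_vz)^{k_i-j_i}\Big\rangle ,
\end{equation}
where the sum runs over partial pairings of the half-edges and $j_i$ is the valence of $i$ in $\Gamma$.

At $v=0$ this is lemma~\ref{graphs}. So it suffices to check that the right side obeys eq.~\eqref{dT} with $h=v$. We sort the terms on the right of that equation by the number of edges joining $Q_v$ to the other vertices. Terms with no such edge cancel by \ref{G1}. By \ref{G2}, terms with one such edge replace a factor $r_vz$ by
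\[
-i(H_v-\omega_v^T)vr_vz=-E^R_vvr_vz=\sN r_vz .
\]
Terms with two such edges give the right side of eq.~\eqref{rec}. This proves the claim.

Suppose the compactly supported $f_i$ and the arguments $z$ all lie in the $+$ spaces, or all in the $-$ spaces. Then the tensor product in eq.~\eqref{Tv} has wave-front set in $(C^\pm)^n$, so it can be paired with distributions whose wave-front set lies in $W_n$. By thm.~\ref{conv} and the bound on $r_v$ in appendix~\ref{appA}, the terms of $T_v$ thus form a bounded set of polarized forms in $(f_i,z)$ when $v$ is bounded. The series therefore converges with all its derivatives. By eq.~\eqref{dT} and lemma~\ref{contr}, the derivatives are polarized in the directions $h$ as well. Hence $T_v$ is $\mu$-smooth.

Next let $\sigma_v=1+Evr_v:Z\to Z$ be the classical scattering map, and put $q_v=\sigma_v\omega\sigma_v^T-\omega$. The kernel $q_v$ is symmetric because $\sigma_v$ preserves $E$. Its terms have wave-front set in $\cC$ by lemma~\ref{prop}. As $\cC$ is disjoint from its transpose, they form a bounded set in $C^\infty(M^2)$. We have
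\[
\gamma_{Q_v}(a)=(\alpha_{q_v}a)\circ\sigma_v .
\]
Indeed, both sides are homomorphisms, bounded at each order in $v$. By \ref{T2} and eq.~\eqref{Tv} they agree on $\langle f,z\rangle$ for $f$ supported in the future of $v$. These elements generate all regular forms, which are dense. So $\gamma_{Q_v}$ converges, also when it acts on forms with further polarized arguments. The same holds for its inverse, which has the same form with the time-reversed scattering map $\sigma_v^{-1}$. By eq.~\eqref{dgamma}, their derivatives in $v$ are commutators with $T_v(Q_h)$, and these are polarized in $h$.

For a general interaction $U=Q_v+U'$ we have
\[
\cS(U)=\cS(Q_v)\bullet T_v\big(e_\otimes^{-iU'/\hbar}\big).
\]
The expression \eqref{Tv} has total degree $\sum k_i$, so each factor $U'/\hbar$ raises the degree. In each degree, $R_U(A)$, its formal derivatives and $\gamma_U^{\pm1}$ are thus finite combinations of $T_v$ and $\gamma^{\pm1}_{Q_v}$. This proves convergence, (c), and the statements on degrees.

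No negative powers of $\hbar$ remain in $R_U(A)$. As in \cite{DF01}, property \ref{G1} implies that only connected graphs contribute, and a connected graph on $n+1$ vertices has at least $n$ edges. The same then holds for $\gamma_U^{\pm1}$ by eq.~\eqref{dgamma}. All other statements hold for the formal series, and hence for their sums.
\end{proof}

\chapter{Fedosov quantization}\label{ch3}

Fix $M$ and $V$. For $\phi\in\cE$ put
\[
U_\phi=\sum_{k\ge2}\frac1{k!}\int V^{(k)}(\cdot,\phi)\,\varphi^k .
\]
This interaction need not have compact support. If an interaction $U$ is supported in a half-space, then by eq.~\eqref{ret} the field $R_{\zeta U}(A)$ is independent of $\zeta$ once $\zeta=1$ on a large enough compact set. We denote it by $R_U(A)$. This applies to $\chi U_\phi$ for every step function $\chi$.

\section{Local algebras}

Let $K$ be compact and causally convex, and let $U$ be supported in a half-space. We denote by $\cB^n_U(K)$ the smallest closed unital subalgebra of $\cW_n$ containing $\hbar$ and all $\varphi_U(f)$ with $\supp f\subset K$. We will often use the following consequence of this definition: \emph{a bounded $\bC[\hbar]$-linear homomorphism or derivation is determined on $\cB_U^n(K)$ by its values on the generators.}

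The first lemma is the argument behind the algebraic adiabatic limit \cite{BF00}. The second is a form of the time-slice property, cf.~\cite{CF09}.

\begin{lemma}\label{transfer}
If $U$ and $U'$ agree near $K$, there is an automorphism $\Theta$ of $\cW$, a product of two maps $\gamma^{\pm1}$, such that $\Theta R_U(A)=R_{U'}(A)$ whenever $\supp A\subset K$. It restricts to an isomorphism $\cB^n_U(K)\to\cB^n_{U'}(K)$ which does not depend on any choice.
\end{lemma}
\begin{proof}
After a cut-off we may assume that $U,U'$ have compact support. Since $K=J^+(K)\cap J^-(K)$, a partition of unity gives $U'-U=B_++B_-$ with $B_\pm$ supported away from $J^\mp(K)$. By eqs.~\eqref{ret} and \eqref{adv}, the map $\Theta=\gamma_{U'}\gamma_{U+B_+}^{-1}$ has the required property. Its restriction is determined by its values on the generators.
\end{proof}

\begin{lemma}\label{generate}
Given $n$, a compact set $L$ and half-spaces $M',M''$, there is a compact causally convex $K\subset M''$ with the following property. For every $U$ supported in $M'$, the algebra $\cB^n_U(K)$ contains all elements of $\cW_n$ supported in $L$.
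\end{lemma}
\begin{proof}
We prove this for elements of degree $\ge l$, by descending induction on $l$. For $l>n$ there is nothing to prove. Let $a$ be homogeneous of degree $l$ and supported in $L$. Choose the step function $\rho$ in $\pi_v$ with $\supp d\rho\subset M''$. Then $a(z)=a'(r_vz)$, where $a'=a\circ r_v^{-1}\pi_v$ is a polarized polynomial on $\cE$. It is supported in a compact subset of $M''$ which does not depend on $a$ or $U$. Let $K_1\subset M''$ be a compact neighbourhood of that subset.

By lemma~\ref{basic}(c) and Wick's theorem, $a$ lies in the closure of the $\bullet$-polynomials $p$ of degree $l$ in $\hbar$ and $\langle g,r_vz\rangle$, with $\supp g\subset K_1$. Replacing each $\langle g,r_vz\rangle$ by $\varphi_U(g)$ changes $p$ by an element of degree $>l$, supported in a compact set $L'$ which depends only on $K_1$ and $M'$. By induction there is $K\supset K_1$ such that $\cB^n_U(K)$ contains all elements of degree $>l$ supported in $L\cup L'$. It then contains every $p$, and hence $a$.
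\end{proof}

\section{The Fedosov connection}

Choose step functions $\chi,\eta$ with $\eta=1$ on $\supp\chi$. For $u\in\ker P_\phi$ put
\[
j_u=(P+\chi v_\phi)(\eta u).
\]
This function vanishes on $M_\chi$, so it is supported in a fixed slab $\{c_1\le x^0\le c_2\}$. We define
\begin{equation}\label{D}
D_ua=\partial_ua+\frac i\hbar\big[\varphi_{\chi U_\phi}(\zeta j_u),a\big],
\end{equation}
where $\partial_u$ is the derivative in $\phi$, and $\zeta=1$ on a large compact set.

In each degree the right side is independent of $\zeta$. Indeed, by lemma~\ref{generate} the truncation of $a(\phi)$ lies in some $\cB^n_{\chi U_\phi}(K)$ with $K$ independent of $\phi$. It therefore commutes with fields supported space-like to $K$, and the slab meets $J^+(K)\cup J^-(K)$ in a compact set. The same definition applies to any smooth $\cW$-valued map whose components have compact supports in $z$ independent of $\phi$.

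To parametrize $\ker P_\phi$ we use the $\mu$-smooth family of isomorphisms
\[
u_\phi=\big(1-E^A_\phi(1-\chi)v_\phi\big)\,r_{\chi v_\phi}:Z\to\ker P_\phi .
\]
Thus $u_\phi z$ is the solution which agrees with $r_{\chi v_\phi}z$ on $M_\chi$. For $z'\in Z$ let $X_{z'}$ be the tangential vector field $\phi\mapsto u_\phi z'$. We denote by $\delta_{z'}$ the derivative in the fibre variable $z$ along $z'$.

Finally, let $F(\phi)=\int f(x,\phi(x))\,dx$ with $f$ smooth and of compact support in $x$ inside $M_\chi$. Let $F_\phi$ be the Taylor series of $F(\phi+\varphi)$ in $\varphi$. By thm.~\ref{fields}, Haag's series
\[
\hat F(\phi)=R_{\chi U_\phi}(F_\phi)
\]
defines a section, and $\tau\hat F=F+O(\hbar)$.

\begin{theo}[Fedosov's first theorem]\label{fed1}
The connection $D$ satisfies the Leibniz rule, commutes with $\dagger$, and annihilates the sections $\hat F$. It is flat: $[D_X,D_Y]=D_{[X,Y]}$ for all tangential vector fields. Moreover,
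\begin{equation}\label{split}
D_{X_{z'}}=-\delta_{z'}+\nabla_{z'},
\end{equation}
where $\nabla$ does not lower the degree. For a section $a$, the components of $\nabla_{z'}a$ are $\mu$-smooth and compactly supported, as forms in $(z',z)$.
\end{theo}
\begin{proof}
The first two statements follow from eq.~\eqref{D} and thm.~\ref{fields}(a).

Take cut-offs $\zeta,\zeta',\zeta''$, each equal to $1$ on a compact set which is large compared with the support of the previous one. Put $U=\zeta'\chi U_\phi$, $v=U_2$ and $h=\zeta''\eta u$. Then
\[
\partial_uU=h\partial_\varphi U-\int hv\varphi=\Big(h\partial_\varphi U+\int(Ph)\varphi\Big)-\int(P_vh)\varphi,\qquad \partial_uF_\phi=h\partial_\varphi F_\phi .
\]
By eq.~\eqref{sd}, the contribution of the bracket to $\partial_u\hat F$ cancels that of $\partial_uF_\phi$. Near $J^-(\supp F)$ we have $P_vh=\zeta j_u$, and the support of $j_u$ misses $J^+(\supp F)$. So eqs.~\eqref{ret} and \eqref{adv} give
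\[
\partial_u\hat F=-\tfrac i\hbar[\varphi_U(\zeta j_u),\hat F],
\]
which says $D\hat F=0$.

The curvature $[D_X,D_Y]-D_{[X,Y]}$ acts pointwise in $\phi$ as a derivation. In each degree it is bounded on the elements with a given compact support. It annihilates scalars and the flat sections $\phi(f)+\varphi_{\chi U_\phi}(f)$ with $\supp f\subset M_\chi$. By lemma~\ref{generate} it vanishes.

Only the linear part $\langle\zeta j_u,r_{\chi v_\phi}z\rangle$ of the field in eq.~\eqref{D} lowers the degree. Since $\frac i\hbar[\langle g,z\rangle,a]=\delta_{Eg}a$, it contributes $\delta_{z''}$, where
\[
r_{\chi v_\phi}z''=E_{\chi v_\phi}j_u=E^A_{\chi v_\phi}j_u-\eta u .
\]
On $M_\chi$ the right side equals $-u$. For $u=u_\phi z'$ this gives $z''=-z'$, which proves eq.~\eqref{split}. The last statement follows from lemmas~\ref{basic} and \ref{contr} and thm.~\ref{fields}(c).
\end{proof}

\section{The star product}

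Let $\cA(M)$ be the $*$-algebra of sections with $Da=0$. Let $\cA_S(M)$ be its quotient by the $*$-ideal of those which vanish on $S$. The kernel $\omega_\phi=u_\phi\omega u_\phi^T$ is a Hadamard $2$-point function for $P_\phi$, since $u_\phi$ is a product of M\o ller maps. By lemma~\ref{contr} it can be paired with the derivatives $F',G'$ of any $F,G\in\cF(M)$. This also defines the Peierls bracket $\{F,G\}=E_\phi(F',G')$.

\begin{theo}[Fedosov's second theorem]\label{fed2}
For every space-time $M$ and every potential $V$, the map $\tau$ gives bijections
\[
\cA(M)\to\cF(M)[[\hbar]],\qquad \cA_S(M)\to\cF_S(M)[[\hbar]].
\]
On both target spaces, $F\star G=\tau(\tau^{-1}F\bullet\tau^{-1}G)$ is an associative unital product with $\overline{F\star G}=\overline G\star\overline F$, and
\begin{equation}\label{wick}
F\star G=FG+\hbar\,\omega_\phi(F',G')+O(\hbar^2).
\end{equation}
In particular, $[F,G]_\star=i\hbar\{F,G\}+O(\hbar^2)$. Each coefficient of $(F\star G)(\phi)$ depends on finitely many derivatives of $F$ and $G$ at $\phi$.
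\end{theo}
\begin{proof}
This is Fedosov's recursion \cite{Fed94}. For a $\cW$-valued $1$-form $\beta_{z'}(z)$ put $(\delta^{-1}\beta)(z)=\int_0^1\beta_z(tz)\,dt$. This operator raises the degree by one, and $\delta^{-1}\delta a=a-\tau a$. By eq.~\eqref{split}, the conditions $\tau a=F$ and $\delta^{-1}Da=0$ are therefore equivalent to
\begin{equation}\label{fixed}
a=F+\delta^{-1}\nabla a .
\end{equation}
For $F\in\cF(M)[[\hbar]]$ this equation has a unique solution, obtained degree by degree. It is a section by thm.~\ref{fed1}. In particular, $\tau$ is injective on $\cA(M)$.

Put $\beta=Da$ for this solution. Flatness gives $D_X\beta(Y)-D_Y\beta(X)=\beta([X,Y])$. Suppose $\beta\neq0$, and let $\beta^0$ be its part of lowest degree. Taking $X=X_{z'}$ and $Y=X_{z''}$, we find $\delta_{z'}\beta^0_{z''}=\delta_{z''}\beta^0_{z'}$. By the Poincar\'e lemma, $\beta^0=\delta\delta^{-1}\beta^0=0$, a contradiction. So $a$ is flat and $\tau$ is surjective.

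The operator $\delta^{-1}\nabla$ preserves the property of vanishing on $S$ together with all tangential derivatives. So $\tau^{-1}F$ vanishes on $S$ for $F\in\cI(M)[[\hbar]]$. Conversely, if $Da=0$, then every iterated tangential derivative of $a$ at $\phi$ is a linear function of $a(\phi)$. So $a|_S=0$ implies $\tau a\in\cI(M)[[\hbar]]$. This gives the second bijection.

By eq.~\eqref{fixed}, $\tau^{-1}F=F+F'(\phi)u_\phi z$ up to terms of degree $\ge2$ which vanish at $z=0$. This gives eq.~\eqref{wick}. The part of degree $n$ involves at most $n$ derivatives of $F$. The statement on conjugation holds because $D$ and $\tau$ commute with $\dagger$.
\end{proof}

\begin{rem}
In the setting of \cite{Col16} one can take $\supp\lambda\subset M_\chi$, and let $\omega$ be the ground state. The field in eq.~\eqref{D} is then free, and $D$ becomes $\partial-\delta$, the retarded Fedosov connection of that work.
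\end{rem}

\chapter{Locality of the quantization}\label{ch4}

\section{Local covariance and Einstein causality}

A \emph{morphism} $(M_1,V_1)\to(M_2,V_2)$ is an isometric embedding with open, causally convex image which preserves both orientations and pulls $V_2$ back to $V_1$. We write it as an inclusion $M_1\subset M_2$. On each space-time we make arbitrary choices of $x^0,\omega,\chi,\eta$.

\begin{theo}\label{main}
Every morphism induces unital $*$-homomorphisms $\iota:\cA(M_1)\to\cA(M_2)$ and $\iota_S:\cA_S(M_1)\to\cA_S(M_2)$ over $\bC[[\hbar]]$, with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Local covariance.} $\cA$ and $\cA_S$ are functors. In particular, different choices of $x^0,\omega,\chi,\eta$ give canonically equivalent star products.
\item \emph{Classical limit.} $(\tau\iota\tau^{-1}F)(\phi)=F(\phi|_{M_1})+O(\hbar)$.
\item \emph{Einstein causality.} If $M_1,M_2\subset M$ are space-like separated, then the images of $\cA(M_1)$ and $\cA(M_2)$ in $\cA(M)$ commute. The same holds for $\cA_S$.
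\item \emph{Isotony and time-slice property.} The map $\iota$ is injective. The map $\iota_S$ is injective, or surjective, whenever the classical map $\cF_S(M_1)\to\cF_S(M_2)$ is.
\item \emph{Interacting fields.} The elements $\hat F$ do not depend on $\chi$, and $\iota\hat F=\hat F$. They satisfy the field equation: $\hat F=0$ in $\cA_S(M)$ for $F=\int\big(\phi\,Pf+fV'(\cdot,\phi)\big)$ with $f\in C_0^\infty(M)$.
\end{enumerate}
\end{theo}
\begin{proof}
\emph{Step 1: an intrinsic description of the fibre.} For compact causally convex $K\subset M$, lemma~\ref{transfer} canonically identifies the algebras $\cB^n_{\chi U_\phi}(K)$ for all $\chi$ with $K\subset M_\chi$. Call the result $\cB^n_\phi(K)$. These identifications are compatible with enlarging $K$ and lowering $n$, as one checks on generators. We put
\[
\cB_\phi(M)=\varprojlim_n\ \varinjlim_K\ \cB^n_\phi(K).
\]
Fix $\chi$. By lemma~\ref{generate}, the union of the $\cB^n_\phi(K)$ over $K\subset M_\chi$ is identified with $\cW_n$. This union is the whole direct limit. To see this, take any $K$ and a step function $\chi'$ with $K\cup M_\chi\subset M_{\chi'}$. The elements of $\cB^n_{\chi'U_\phi}(K)$ have a common compact support. By lemma~\ref{generate} they lie in $\cB^n_{\chi'U_\phi}(K')$ for some $K'\subset M_\chi$ independent of $\phi$. Thus every $\chi$ gives an isomorphism $\cB_\phi(M)\cong\cW(M)$.

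\emph{Step 2: the maps between fibres.} Let $M_1\subset M_2$ and $\phi\in\cE(M_2)$, and let $K\subset M_1$ be compact and causally convex. Choose step functions $\chi_i$ on $M_i$ whose half-spaces contain $K$. Let $\Theta_\phi:\cW(M_1)\to\cW(M_2)$ be $\iota_0$ followed by the automorphism of lemma~\ref{transfer} for the interactions $\zeta\chi_1U_\phi$ and $\chi_2U_\phi$, where $\zeta\in C_0^\infty(M_1)$ is a large cut-off. Then
\begin{equation}\label{theta}
\Theta_\phi R_{\chi_1U_\phi}(A)=R_{\chi_2U_\phi}(A)\qquad\text{if }\supp A\subset K .
\end{equation}
So $\Theta_\phi$ sends generators to generators. For varying $K$ and $n$, these maps define a $*$-homomorphism $\iota_\phi:\cB_\phi(M_1)\to\cB_\phi(M_2)$. It is compatible with composition of morphisms, again because this is true on generators.

Now use the given step functions $\chi_1,\chi_2$ to identify the fibres with Wick algebras. On elements with a given compact support, and up to a given degree, $\iota_\phi$ is a product of two maps of the type $\Theta_\phi$. The first leads from $(M_1,\chi_1)$ to $(M_2,\chi)$, where $\chi$ is chosen so that its half-space contains the set $K$ supplied by lemma~\ref{generate}. The second leads from $(M_2,\chi)$ to $(M_2,\chi_2)$, and uses a compact set inside both half-spaces. All cut-offs are independent of $\phi$. By thm.~\ref{fields}(c), the formula $(\iota a)(\phi)=\iota_\phi\,a(\phi|_{M_1})$ therefore maps sections to sections.

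\emph{Step 3: compatibility with $D$.} It suffices to consider one map $\Theta_\phi$. We choose its set $K$ so large that, up to the degree considered, both $a(\phi)$ and $D_ua(\phi)$ lie in $\cB_\phi^n(K)$. The operator $D_u\Theta-\Theta D_u$ acts pointwise in $\phi$. It is a derivation along $\Theta_\phi$, bounded on elements with a given support. By eq.~\eqref{theta} and thm.~\ref{fed1}, it annihilates $\phi(f)+\varphi_{\chi_1U_\phi}(f)$ for $\supp f\subset K$. Hence it annihilates $a$. This shows $D\iota=\iota D$, so $\iota$ maps $\cA(M_1)$ to $\cA(M_2)$. Solutions restrict to solutions, so $\iota$ descends to $\cA_S$. This proves (1).

\emph{Step 4: the remaining properties.} Each $\Theta_\phi$ is unital and does not lower the degree. So it preserves the part of degree zero, which gives (2). If $K_1,K_2\subset K$ are space-like separated, then the generators of $\cB^n_\phi(K_1)$ and $\cB^n_\phi(K_2)$ commute in $\cB_\phi^n(K)$. Commutants are closed subalgebras, so the two algebras commute. This gives (3).

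A $\bC[[\hbar]]$-linear map between spaces of formal power series is injective, or surjective, if its reduction modulo $\hbar$ is. The map $\cF(M_1)\to\cF(M_2)$ is injective because the functionals have compact support. So (4) follows from (2) and thm.~\ref{fed2}.

The first part of (5) is eq.~\eqref{theta}. For the given $F$ we have $F_\phi=F(\phi)+f\partial_\varphi U_\phi+\int(Pf)\varphi$. Hence $\hat F(\phi)=F(\phi)1$ by eq.~\eqref{sd}, and this vanishes on $S$.
\end{proof}

\section{Classical localization cannot be kept}

If the corrections in thm.~\ref{main}(2) were absent, classical observables with space-like separated supports would commute under $\star$. This is the case for the Wick product of a linear field. We now show that it fails in the non-linear case, for any construction.

An associative $\bC[[\hbar]]$-bilinear product on $\cF_S(M)[[\hbar]]$ is \emph{of Wick type} if it satisfies eq.~\eqref{wick} for some family $\omega_\phi$ of Hadamard $2$-point functions for $P_\phi$, such that $(\phi,g)\mapsto\omega_\phi(\cdot,g)$ is smooth with values in $C^\infty(M)$. The proof below applies equally to any subalgebra containing the linear functionals, and to the products of \cite{Col16}. The result is similar in spirit to the absence of natural states \cite{FV12}.

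\begin{theo}\label{nogo}
Let $d\ge3$, and suppose that $V'''(x_0,\phi(x_0))\ne0$ for some $\phi\in S$ and $x_0\in M$. Then, for every product of Wick type, there are two observables with space-like separated supports which do not commute. They can be chosen linear or quadratic in the field.
\end{theo}
\begin{proof}
Suppose not. Let $\supp h$ be space-like to $\supp f\cup\supp g$. Then $\phi(h)$ commutes with $\phi(f)\star\phi(g)$ and with $\phi(f)\phi(g)$. The difference of these two is $\hbar\,\omega_\phi(f,g)+O(\hbar^2)$. Evaluating the commutator at the given solution, we get
\begin{equation}\label{rigid}
\partial_u\omega_\phi(f,g)=0\qquad\text{for }u=E_\phi h .
\end{equation}

Fix a compact neighbourhood of $x_0$ on which $V'''(\cdot,\phi)\neq0$. Let $O_+,O_-$ be space-like separated, connected, causally convex open subsets of it. We claim that the smooth kernel $\omega_\phi|_{O_+\times O_-}$ has rank at most a number $N$ which does not depend on $O_\pm$.

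Fix $g\in C_0^\infty(O_-)$. For $u=E_\phi h$ with $h\in C^\infty_0(O_+)$ put $\mathsf Lu=\partial_u\omega_\phi(\cdot,g)|_{O_+}$. Differentiating $P_\phi\omega_\phi=0$ gives
\begin{equation}\label{PL}
P_\phi\mathsf Lu=-q\,u,\qquad q=V'''(\cdot,\phi)\,\omega_\phi(\cdot,g).
\end{equation}
Foliate $O_+$ by the level sets of a Cauchy temporal function $t$. The solutions $u$ realize all compactly supported Cauchy data on a leaf, and $h$ can be chosen in any neighbourhood of the support of the data. By eq.~\eqref{rigid}, $\mathsf Lu(x)$ therefore depends only on the germ at $x$ of the data on the leaf through $x$.

By continuity of $(u,g)\mapsto\partial_u\omega_\phi(\cdot,g)$ and the energy inequality, this dependence has order at most some $r$, independent of $g$ and $O_\pm$. Hence $\mathsf L=\mathsf L_0+\mathsf L_1\partial_t$, where $\mathsf L_0,\mathsf L_1$ are differential operators of order $\le r$ along the leaves. Their coefficients are smooth, as one sees by applying $\mathsf L$ to solutions whose data are locally monomials.

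Let $\mathfrak J$ be the left ideal of differential operators generated by $P_\phi$. Modulo $\mathfrak J$, every operator is of first order in $\partial_t$. So an operator annihilating all our solutions lies in $\mathfrak J$, and eq.~\eqref{PL} says that $P_\phi\mathsf L+q\in\mathfrak J$.

Consider any operator of order $k$ satisfying such a relation for some function $q$. Its principal symbol Poisson commutes with that of $P$ on the null cone. In other words, it defines a trace-free conformal Killing tensor of rank $k$. If this tensor vanishes, the order can be lowered modulo $\mathfrak J$. For $d\ge3$ the conformal Killing equation is of finite type \cite{BCEG06}, a property of its complexified symbol which does not depend on the signature. On a connected manifold, the dimension of its solution space is therefore bounded in terms of $k$ and $d$. Thus $\mathsf L$ ranges over a space of bounded dimension modulo $\mathfrak J$, and so does $q$. This proves the claim.

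Take normal coordinates at $x_0$ and a unit vector $e$ in the spatial hyperplane $\bR^{d-1}$. Choose distinct points $\xi'_0,\dots,\xi'_N\in\bR^{d-1}$ close to $-e$. The functions $|\xi-\xi'_j|^{2-d}$ have distinct poles and are analytic on the connected complement of the poles. They are therefore linearly independent near $e$. So there are $\xi_0,\dots,\xi_N$ close to $e$ with $\det(|\xi_i-\xi'_j|^{2-d})\ne0$.

For small $s$, the points $s\xi_i$ and $s\xi'_j$ lie in sets $O_+$ and $O_-$ as above. By the claim, $\det\big(\omega_\phi(s\xi_i,s\xi'_j)\big)=0$. But by the Hadamard expansion (appendix~\ref{appA}), $s^{d-2}\omega_\phi(s\xi_i,s\xi_j')$ tends to a fixed non-zero multiple of $|\xi_i-\xi'_j|^{2-d}$. This is a contradiction.
\end{proof}

\chapter*{Conclusions and outlook}
\addcontentsline{toc}{chapter}{Conclusions and outlook}

Every scalar field theory of the form \eqref{eom} has a locally covariant, Einstein causal deformation quantization which is exact in the potential. The hypotheses of \cite{Col16} on the dimension, the metric, the Cauchy surfaces and the interaction can all be dropped. For products of Wick type and $d\ge3$, the quantum corrections to the localization of observables cannot be avoided.

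Several questions remain. The series in $\hbar$ are formal, and we have not classified the quantizations. Our connection comes from a renormalization prescription, and we have not compared it with connections built from an almost-K\"ahler structure outside the setting of \cite{Col16}. Thm.~\ref{nogo} leaves open the case $d=2$, where conformal Killing tensors form infinite-dimensional spaces. Finally, we have not treated derivative couplings or gauge fields. The proof of thm.~\ref{conv} uses that an insertion lowers the degree of divergence, and this fails for interactions which change the light cones.

\appendix
\chapter{Dependence of the propagators on $v$}\label{appA}

\paragraph{Proof of lemma~\ref{basic}(b).}
Let $v$ range over a bounded set of complex smooth functions. The estimates are local, so by finite propagation speed we may assume that the $v$ have a common compact support. By \cite{DH72}, $E^R$ maps $H^p_{\rm c}$ to $H^{p+1}_{\rm loc}$ for every $p$. Its wave-front set lies in the union of the null bicharacteristic relation and the conormal bundle of the diagonal. By the energy inequality, $E^R_v:L^2_{\rm c}\to L^2_{\rm loc}$ is uniformly bounded. For every $N$,
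\begin{equation}\label{born}
E^R_v=\sum_{j<2N}(-E^Rv)^jE^R+(E^Rv)^NE^R_v(vE^R)^N .
\end{equation}
The finite sum is uniformly bounded on $\cE_\pm$ by the wave-front set calculus. The remainder is uniformly bounded from $H^{-N}_{\rm c}$ to $H^N_{\rm loc}$. A bounded set of distributions is locally bounded in some Sobolev space. Taking $N$ large, we see that $E^R_v\chi$ is uniformly bounded on $\cE$ and on $\cE_\pm$.

The identity $E^R_{v'}-E^R_v=-E^R_{v'}(v'-v)E^R_v$ now shows that $E_v^R\chi$ is smooth and holomorphic in $v$. Its derivatives are sums of terms $\pm E^R_vh_1E^R_v\cdots h_nE^R_v\chi$, which are polarized. The advanced case is the same. By Cauchy's formula, every uniform bound in this appendix also holds for the set of all Taylor terms in $v$. \qed

\paragraph{Proof of lemma~\ref{prop}.}
Let $\Pi$ be a pseudo-differential operator of order zero which is microlocally $1$ near $C^+$ and $0$ near $C^-$. Then $\omega-i\Pi E$ is smooth, so $\omega$ maps $H^p_{\rm c}$ to $H^{p+1}_{\rm loc}$. Insert eq.~\eqref{born} into eq.~\eqref{moller}. For every $k$, each of $\omega_v$ and $E^A_v$ becomes a polynomial in $v$ plus a remainder bounded in $C^k$. The polynomials have wave-front set in $\cC$ and in the cone described above, respectively. This gives the global wave-front set bounds.

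Near $(x_0,x_0)$ we use the Hadamard expansion \cite[ch.~2]{BGP07}. For every $k$ and large $N$,
\[
E_v^{R/A}(x,x')-\sum_{j<N}u_j(x,x')\,R_j^{R/A}(\exp_{x'}^{-1}x)\in C^k .
\]
Here the $u_j$ are smooth and are continuous polynomials in $v$. The Riesz distributions $R^{R/A}_j$ on Minkowski space are homogeneous of degree $2j+2-d$, and they are evaluated in an orthonormal frame.

The Fourier transform of $i(R_j^A-R_j^R)$ is homogeneous and supported on the light cone. Keep its half in $C^+$, extend it across the origin, and call the inverse transform $h_j$. This distribution is homogeneous of degree $2j+2-d$ up to a logarithmic term, and its wave-front directions lie in $C^+$. For $d\ge3$, $h_0$ is the massless vacuum $2$-point function. Modulo $C^k$ we have
\[
\omega_v-\sum_{j<N}u_jh_j=\omega_v^T-\sum_{j<N}u_j\big(h_j-i(R_j^A-R_j^R)\big).
\]
The two sides have disjoint wave-front sets, so both lie in $H^k_{\rm loc}$. After increasing $N$, the remainders $\rho_v$ of the expansions of $\omega_v$ and $E^A_v$ thus lie in $C^k$ for each $v$.

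These remainders are bounded in $C^k$, uniformly in $v$. Indeed, up to a set bounded in $C^k$ they are continuous $\cD'$-valued polynomials on a Fr\'echet space of functions $v$, with values in $C^k$. The closed graph theorem, applied to the polarizations, shows that these polynomials are continuous into $C^k$.

We now rescale. We have $\exp_{x+s\xi_2}^{-1}(x+s\xi_1)=s\Psi_{x,s}(\xi)$, where $\Psi$ is a family of submersions, smooth up to $s=0$, and $\Psi_{x,0}(\xi)=\xi_1-\xi_2$ in the frame at $x$. Since $\kappa>d-2$, the families $s^\kappa h_j(s\,\cdot)$ and $s^\kappa R_j^A(s\,\cdot)$ are bounded for $s\le1$, the first with wave-front directions in $C^+$. Their pull-backs by $\Psi_{x,s}$, and the $x$-derivatives of these, have the bounds required in def.~\ref{tame}.

It remains to treat $\rho_v$. Given $\alpha$, take $k$ much larger than $|\alpha|$. Then $\partial_x^\alpha\rho_v^{x,s}$ is the rescaling of $(\partial_{x_1}+\partial_{x_2})^\alpha\rho_v$. On a neighbourhood of $(x_0,x_0)$ which is independent of $\alpha$, the wave-front set of this family lies in the interior of the given cone $\Lambda$. After a cut-off, a conic Fourier multiplier splits the family into two parts. One is bounded in $C^\infty$. The other is bounded in $L^\infty$ and has Fourier support in $\Lambda$. Both properties are preserved under translations and under rescaling with $s\le1$. \qed

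\chapter{Extension and integration of tame distributions}\label{appB}

Let $\vartheta$ be a test function, equal to $1$ on the ball of radius $1/2$ and supported in the unit ball. Put $\psi(y)=-y\cdot\partial\vartheta(y)$, $\vartheta_s=\vartheta(\cdot/s)$ and $\psi_s=\psi(\cdot/s)$. Then $s\partial_s\vartheta_s=\psi_s$.

\paragraph{Proof of lemma~\ref{ext}.}
The construction is the usual Taylor subtraction, cf.~\cite{BF00,HW02}. By a partition of unity we work in one chart, with compact support in $x_1$. Take $\theta\in C_0^\infty(\bR^d)$ with $\int\theta=1$. For every distribution $t$ and every $s>0$,
\begin{equation}\label{avg}
\langle t,f\rangle=s^\nu\int\big\langle t^{x,s},\theta(\xi_1)f^{x,s}\big\rangle\,dx .
\end{equation}
If $t$ scales with degree $a<\nu$ and is supported on $\Delta_n$, then $\langle t,f\rangle=\langle t,\vartheta_s(y)f\rangle=O(s^{\nu-a})$. So $t=0$, which is the uniqueness statement.

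Let $l\ge0$ be the least integer with $l>a-\nu$. Let $\mathsf Tf$ be the Taylor polynomial of $f$ in $y$ of degree $<l$. For $t^0$ in the given set, define
\begin{equation}\label{Ext}
\langle\mathrm{Ext}_\varrho t^0,f\rangle=\langle t^0,(1-\vartheta_\varrho)f\rangle+\int_0^\varrho\langle t^0,\psi_s(f-\mathsf Tf)\rangle\,\frac{ds}s .
\end{equation}
By eq.~\eqref{avg}, the pairing in the integral is $O(s^{\nu+l-a})$. So eq.~\eqref{Ext} defines a bounded set of extensions. Fix a small $\varrho_0$ and put $t=\mathrm{Ext}_{\varrho_0}t^0$. To estimate $t^{x,\varrho}$, we write $t=(t-\mathrm{Ext}_\varrho t^0)+\mathrm{Ext}_\varrho t^0$.

The first term is $\sum_{|\beta|<l}c_\beta(x_1)\partial^\beta\delta(y)$, where $c_\beta$ is a multiple of
\[
\int_\varrho^{\varrho_0}\Big(\int t^0\psi_s\,y^\beta\,dy\Big)\frac{ds}s .
\]
A small cone $\Lambda$ around $N_n$ contains no non-zero covector $(k_1,0,\dots,0)$. So the inner integral is smooth in $x_1$, and it is $O(s^{\nu+|\beta|-a})$ with all its derivatives. The exponent is negative, so $c_\beta=O(\varrho^{\nu+|\beta|-a})$. After rescaling by $\varrho$, the first term is thus $O(\varrho^{-a})$, with wave-front set in $N_n$.

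For the second term we have
\[
\varrho^a\partial_x^\alpha(\mathrm{Ext}_\varrho t^0)^{x,\varrho}=\mathrm{Ext}_1u,\qquad u=\varrho^a\partial_x^\alpha(t^0)^{x,\varrho}.
\]
Moreover,
\[
s^a\partial_{x'}^{\alpha'}u^{x',s}=\varrho^{|\alpha'|}(\varrho s)^a\,\partial_x^{\alpha+\alpha'}(t^0)^{x+\varrho x',\varrho s}.
\]
Let $x$ be near $x_0$, $\varrho$ small, $x'$ bounded and $s\le1$. By hypothesis, this family is then bounded near the support of $\theta(\xi_1)\psi(y(\xi))$, with wave-front directions in $\Lambda$. As before, the $\mathrm{Ext}_1u$ form a bounded set. The part $(1-\vartheta)u$ has the required wave-front set.

To treat the integral part, take $f=g(x_1)e^{-ik\cdot x}$ with $g$ a test function and $k$ outside a conic neighbourhood of $\Lambda$. Then $\bar k=\sum k_i$ satisfies $|\bar k|\ge c|k|$. Write $k'=(k_2,\dots,k_n)$. By eq.~\eqref{avg},
\[
\langle u,\psi_s(f-\mathsf Tf)\rangle=s^\nu\!\int e^{-i\bar k\cdot x'}\Big\langle u^{x',s},\theta\psi\,g(x'+s\xi_1)\,e^{-is\bar k\cdot\xi_1}(1-\mathsf T)e^{-isk'\cdot y(\xi)}\Big\rangle dx' .
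\]
The pairing on the right and all its $x'$-derivatives are $O(s^{-a}|sk|^l)$. For $|sk|\le1$ this holds because the test function is $O(|sk|^l)$. For $|sk|\ge1$ it holds because the frequencies $sk$ and $(s\bar k,0,\dots,0)$ stay away from $\Lambda$, while the Taylor coefficients are $O(|sk|^{l})$.

Integration by parts in $x'$ gives the bound $C_Ns^{\nu+l-a}|k|^{l-N}$ for every $N$. This is integrable against $ds/s$. Hence the extensions scale with degree $a$. Taking one fixed small scale, we see that their wave-front set over $\Delta_n$ lies in every neighbourhood of $N_n$. So it lies in $W_n$. \qed

\paragraph{Proof of lemma~\ref{insert}.}
Integration over one variable maps wave-front sets in $W_{n+1}$ to wave-front sets in $W_n$. It remains to check the scaling. Put $a=\kappa|\Gamma|$, let $p$ be the new vertex, and let $x_i=x+s\xi_i$ with $\xi$ in a bounded set. For $R$ large and $\varrho_0$ small and fixed, write
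\[
1=\vartheta_{Rs}(p-x)+\int_{Rs}^{\varrho_0}\psi_\varrho(p-x)\frac{d\varrho}\varrho+\big(1-\vartheta_{\varrho_0}(p-x)\big).
\]
In the first part we substitute $p=x+s\xi_{n+1}$ and use the scaling of $t_{\Gamma_e}$. The result is $O(s^{d-a-\kappa})$, with wave-front directions near $N_n$. This suffices, since $\kappa<d$.

In the other two parts, strong causality shows that $p$ lies outside the causal hull of the ball containing the $x_i$, once $R$ is large. So locally $p$ is in the past of none of the $x_i$, or in the future of none. If $i,j$ are the endpoints of $e$, then \ref{G3} gives
\[
t_{\Gamma_e}=t_{\Gamma\setminus e}\,H_v(x_i,p)H_v(x_j,p),
\]
where the two propagators are both of the form $\omega_v(p,\cdot)$ or both of the form $\omega_v(\cdot,p)$. Their covectors at $p$ cannot cancel. The integral over $p$ is therefore a smooth function of $x_i,x_j$, which multiplies $t_{\Gamma\setminus e}$.

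For the third part these functions are bounded in $C^\infty$, jointly in $(x,x_i,x_j)$. For the part with $\psi_\varrho$ we rescale all three points by $\varrho$ and apply lemma~\ref{prop}. As a function of $x$ and $(s/\varrho)\xi$, the integral over $p$ is then $O(\varrho^{d-2\kappa})$ in $C^\infty$. Finally,
\[
\int_{Rs}^{\varrho_0}\varrho^{d-2\kappa}\frac{d\varrho}\varrho\le s^{-\kappa}\int_0^{\varrho_0}\varrho^{d-\kappa}\frac{d\varrho}\varrho=O(s^{-\kappa}).
\]
Since $t_{\Gamma\setminus e}$ scales with degree $a-\kappa$, the product scales with degree $a$. Each term of the series is a finite sum of expressions of this kind, so the argument also applies termwise. \qed

\end{document}
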